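\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\hInd}{\widehat{\mathrm{Ind}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Natural Deligne Classes for Families of Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott refined the degree-$i$ part of the local families index form to a set of Deligne cohomology classes, when the index lies in the $i$-th step of the skeletal filtration of $K$-theory. For every step of the filtration, we determine exactly which integer multiples of this form have a refinement, and which have a natural one. In degree $2n$ the smallest multiple that ever has a natural refinement is $(n-1)!$. We find the weakest hypothesis on the index under which it has a natural additive one: certain Witt components of the total Chern class must vanish modulo the primes dividing $n$. For each larger multiple we either find the weakest hypothesis or prove that there is none.
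\end{abstract}
\maketitle

\section{Introduction}

The determinant line bundle of Quillen and Bismut--Freed \cite{Q,BF} and the index gerbe of Lott \cite{L} are Deligne cohomology classes of degrees $2$ and $3$. They exist for all families of Dirac operators of the appropriate parity, they involve no choices, and their curvatures are components of the local index form. Lott also constructed classes of every degree $i$ \cite[Theorem 2]{L}. These require the reduced index to vanish on the $(i-1)$-skeleton of the base, and they depend on a choice of trivialization. Under the same hypothesis, Bunke \cite{B1} obtained a class free of choices, at the price of multiplying the curvature by $(\lceil i/2\rceil-1)!$.

In this paper we determine how far the hypothesis can be weakened and what the price must be. We first do so along the skeletal filtration, and then for arbitrary additive hypotheses on the index.

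Fix an integer $d\ge 0$. A \emph{family} $\E$ over $B$ consists, as in \cite{L}, of a fiber bundle $M\to B$ with closed $d$-dimensional fiber $Z$, a vertical spin structure, a vertical metric, a horizontal distribution, and a Hermitian bundle $V$ with connection on $M$. Its local index form is
\[
\omega(\E)=\int_Z\widehat A(\nabla^{TZ})\wedge\ch(\nabla^V)\in\Omega^*(B).
\]
Let $\tK^d(B)$ be the group of classes of virtual rank zero in $K^0(B)$ if $d$ is even, and $K^1(B)$ if $d$ is odd. Let $\ind(\E)\in\tK^d(B)$ be the index, with its rank subtracted if $d$ is even.

A \emph{condition} $G$ is a choice of subgroups $G(B)\subset\tK^d(B)$ which is stable under pullback. An example is the filtration step $\tK^d_j$, which consists of the classes that vanish on the $(j-1)$-skeleton. Let $i\equiv d\pmod 2$ and $N$ be positive integers. A \emph{natural class of degree $i$ and level $N$ on $G$} assigns a Deligne class $z(\E)\in\hH^i(B)$ to each isomorphism class of families with $\ind(\E)\in G(B)$, so that\\
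1. $z$ commutes with pullback by smooth maps, and\\
2. the curvature of $z(\E)$ is $N\,\omega(\E)^{(i)}$.\\
We call $z$ \emph{additive} if it takes direct sums of twisting bundles $V$ to sums.

Put $\mu(s)=\prod_{p}p^{\lfloor s/(p-1)\rfloor}$, the product being over all primes. For $1\le j\le i$ with $j\equiv i\pmod2$, put
\[
\delta(i,j)=\gcd\Big(\lfloor i/2\rfloor!\,,\ \mu\big(\tfrac{i-j}{2}\big)\Big),\qquad
\nu(i,j)=\lcm\Big((\lceil i/2\rceil-1)!\,,\ \delta(i,j)\Big).
\]

\begin{theorem}\label{T1}
Let $1\le j\le i$ and $i\equiv j\equiv d\pmod 2$.
\begin{enumerate}
\item The form $N\omega(\E)^{(i)}$ is the curvature of a Deligne class for all families with $\ind(\E)\in\tK^d_j$ if and only if $\delta(i,j)$ divides $N$.
\item There is a natural class of degree $i$ and level $N$ on $\tK^d_j$ if and only if $\nu(i,j)$ divides $N$. If $i$ is even, it can be taken to be additive.
\item The level of a natural class of degree $i$ on any condition, even $G=0$, is divisible by $(\lceil i/2\rceil-1)!$.
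\end{enumerate}
\end{theorem}

By part (3), for $i\ge5$ no natural class has curvature $\omega(\E)^{(i)}$, so the choices in Lott's theorem cannot be avoided. Bunke's factor is the best possible, but his hypothesis is far from it. Let $\sigma_p$ denote the sum of the base-$p$ digits. By part (2) and Legendre's formula, in degree $2n$ the level $(n-1)!$ is attained on $\tK^0_{2q}$ exactly when
\[
q\ \ge\ \sigma_p(n-1)+3-p\qquad\text{for all primes }p\mid n.
\]
For example, in degree $2^{k+1}$ the filtration that is needed drops from $2^{k+1}$ to $2k+2$. In degree $2p$, with $p$ prime, it drops from $2p$ to $4$.

In odd degrees the optimal level needs no hypothesis. In even degrees we can identify the exact hypothesis. Let $s_k=k!\,\ch_k\in\Z[c_1,c_2,\ldots]$ be the Newton polynomial. Given $n$ and a prime $p$, write $n=p^vm$ with $p\nmid m$. The equations
\begin{equation}\label{ghost}
s_{p^em}=\sum_{f=0}^e p^f\,\tau_f^{\,p^{e-f}},\qquad e\ge0,
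\end{equation}
define integral polynomials $\tau_f$ in the Chern classes. Put
\[
\W_{n,p}(B)=\{x\in\tK^0(B)\ :\ \tau_0(x)=\dots=\tau_{v-1}(x)=0\text{ in }H^*(B;\F_p)\}.
\]
We will see that this is a condition. Put $\W_n=\bigcap_{p\mid n}\W_{n,p}$.

\begin{theorem}\label{T2}
Let $d$ be even, $i=2n$ and $N=r\,(n-1)!$. Let $G$ be a condition.
\begin{enumerate}
\item If $rG\subset\W_n$ then $G$ carries an additive natural class of level $N$.
\item If $G$ carries an additive natural class of level $N$ then $G\subset\W_{n,p}$ for every prime $p\mid n$ with $p\nmid r$.
\item There is a largest condition carrying such a class if and only if no prime satisfies $0<v_p(r)<v_p(n)$. It is then $\bigcap_{p\mid n,\ p\nmid r}\W_{n,p}$.
\end{enumerate}
In particular, $G$ carries an additive natural class of the optimal level $(n-1)!$ if and only if $G\subset\W_n$.
\end{theorem}

Here $v_p$ is the $p$-adic valuation. If $n$ is prime then $\W_n$ says that $c_1\equiv0\pmod n$. The condition $\W_4$ says that $c_1$ and $c_2$ are even, and $\W_6$ says that
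\[
c_1^3+c_1c_2+c_3\equiv0\pmod 2,\qquad c_1^2+c_2\equiv0\pmod3.
\]
Thus a hypothesis about $K$-theory on the $(2n-1)$-skeleton is replaced by finitely many congruences in degrees at most $n$. We do not claim that natural classes are unique, and we do not study additivity in odd degrees.

We now describe the relation to earlier work. Part (1) of Theorem \ref{T1} is essentially classical; it is Adams' integrality theorem \cite{A} together with some examples. The existence statement in part (2) is Bunke's when $j=i$ \cite{B1}. When $i$ is odd or $j=2$, it follows at once from two results that we use throughout. These are the index in differential $K$-theory of Bunke--Schick \cite{BS} and Freed--Lott \cite{FL}, and the differential Chern classes of Berthomieu \cite{Be} and Bunke \cite{B2}. Our contributions are the intermediate filtrations, the sharpness of the levels, and Theorem \ref{T2}.

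The use of Witt vectors to describe the (co)homology of $BU$ goes back to Husemoller \cite{H}. For Theorem \ref{T1} we also use the computation of the cohomology of the connective covers of $BU$ by Stong \cite{St} and Singer \cite{Si}. The proof of Theorem \ref{T2}(2) combines a version of the Milnor--Moore freeness theorem \cite{MM} with a collapse argument for the Eilenberg--Moore spectral sequence, of the type found in \cite{Sm}.

\section{Conventions}

Base manifolds are compact and may have boundary or corners. Characteristic forms are normalized to represent rational classes. We write $H$ for the hyperplane bundle on a complex projective space and $\epsilon$ for a generator of $K^1(S^1)$.

We identify $\hH^i(B)$ with the group of differential characters \cite{CS}. It comes with maps
\[
\curv:\hH^i\to\Omega^i,\qquad \cl:\hH^i\to H^i(\,\cdot\,;\Z),\qquad a:\Omega^{i-1}\to\hH^i,
\]
with $\curv\circ a=d$. The map $\cl$ is onto, and its kernel is the image of $a$. The image of $\curv$ and the kernel of $a$ consist of the closed forms with integral periods. The even-degree classes form a commutative ring, on which $\curv$ and $\cl$ are multiplicative. For $u\in\hH^i([0,1]\times B)$ we have the homotopy formula
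\begin{equation}\label{hom}
u|_{1}-u|_{0}=a\Big(\int_{[0,1]}\curv u\Big).
\end{equation}

Differential $K$-theory $\hK^*(B)$ has analogous maps $\curv$, $\cl$ and $a$, again with $\curv\circ a=d$ and $\ker\cl=\operatorname{im}a$. We use the following results.

\smallskip
\noindent(A) \cite{BS,FL} A family $\E$ has an index $\hInd(\E)\in\hK^d(B)$ which commutes with pullback and is additive in $V$. Its curvature is $\omega(\E)$ and its underlying class is the index in $K^d(B)$.

\smallskip
\noindent(B) \cite[Theorem 1.1]{B2} There are natural maps $\hat c_k:\hK^0\to\hH^{2k}$ that lift the Chern classes and extend the Cheeger--Simons classes of bundles with connection. The total class satisfies $\hat c(\hat x+\hat y)=\hat c(\hat x)\hat c(\hat y)$. The curvature of $\hat c_k(\hat x)$ is obtained from $\curv\hat x$ by the polynomial that expresses $c_k$ in terms of the Chern character.

\smallskip
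For an integral polynomial $P$ in the Chern classes, $\hat P$ denotes the same polynomial in the $\hat c_k$. Thus $\curv\hat s_n(\hat x)=n!\,(\curv\hat x)^{(2n)}$. Recall also that
\begin{equation}\label{newton}
c_n\equiv(-1)^{n-1}(n-1)!\,\ch_n\quad\text{modulo decomposables.}
\end{equation}

We will need a supply of families. If $d$ is even, fix a closed spin $d$-manifold $Z_0$ and a twisting bundle $V_0$ on it of index one; a product of $2$-spheres will do. A Hermitian bundle with connection $W$ on $B$ gives a product family $\E_W$, with fiber $Z_0$ and twisting bundle $W\boxtimes V_0$. Its index is $[W]$ and $\omega(\E_W)=\ch(\nabla^W)$. We abbreviate $z(\E_W)$ by $z(W)$. If $d$ is odd, we use the fiber $S^1\times Z_0$, with $\dim Z_0=d-1$, and a bundle $W$ on $B\times S^1$ whose reduced class is $x\times\epsilon$. The index is then $\pm x$. Hence for each $d$,
\begin{equation}\label{real}
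\text{every element of }\tK^d(B)\text{ is }\ind(\E)\text{ for some family }\E.
\end{equation}

\section{Construction of the Deligne Classes}

\subsection{Witt components}

Fix $p$ and write $n=p^vm$ as above. If $y_1,y_2,\ldots$ are the Chern roots then (\ref{ghost}) says that $\tau=(\tau_0,\tau_1,\ldots)$ is the sum of the $p$-typical Witt vectors $(y_k^m,0,0,\ldots)$. So $\tau_f$ is an integral polynomial in the Chern classes, of cohomological degree $2p^fm$. Since the $s_k$ are additive, the Whitney formula gives
\begin{equation}\label{add}
\tau_f(x+x')=\Phi_f(\tau(x),\tau(x')),
\end{equation}
where $\Phi_f$ is the Witt addition polynomial. This is an identity of integral polynomials in two sets of Chern classes, so by (B) it also holds for the $\hat\tau_f$. The polynomial $\Phi_f(X,X')-X_f-X'_f$ has no constant term, and involves only variables of index less than $f$.

It follows that $\W_{n,p}(B)$ is the kernel of a homomorphism from $\tK^0(B)$ to the Witt vectors of length $v$ over $H^{even}(B;\F_p)$. So $\W_{n,p}$ is a condition. Over an $\F_p$-algebra one has
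\begin{equation}\label{timesp}
p\cdot(\tau_0,\tau_1,\ldots)=(0,\tau_0^p,\tau_1^p,\ldots).
\end{equation}
In particular, $p^v\tK^0\subset\W_{n,p}$ and $n\tK^0\subset\W_n$.

\subsection{Degree four}

Suppose that $\hat x\in\hK^0(B)$ has even first Chern class. We will see that $\hat c_1(\hat x)=2t$ for some $t\in\hH^2(B)$. The class $t$ is ambiguous by an element of order two, but $2t^2$ is not. Hence
\[
\hat z_2(\hat x)=2t^2-\hat c_2(\hat x)
\]
is well-defined. It is additive and its curvature is $(\curv\hat x)^{(4)}$. For a bundle, this is a refinement of the familiar spin class $p_1/2$. Equation (\ref{ghost}) lets us do the same in every even degree.

\subsection{Degree $2n$}

Let $\widehat\W_n(B)\subset\hK^0(B)$ be the subgroup of elements whose underlying reduced class lies in $\W_n(B)$.

\begin{proposition}\label{P1}
There is a natural homomorphism $\hat z_n:\widehat\W_n(B)\to\hH^{2n}(B)$ with $n\hat z_n=\hat s_n$. In particular, $\curv\hat z_n(\hat x)=(n-1)!\,(\curv\hat x)^{(2n)}$.
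\end{proposition}

\begin{proof}
If $n=1$, take $\hat c_1$. Otherwise fix $p\mid n$ and $\hat x\in\widehat\W_n(B)$. For $f<v$ the class $\cl\hat\tau_f(\hat x)$ is divisible by $p$. As $\cl$ is onto and has a divisible kernel, we can choose $t_f$ with $p\,t_f=\hat\tau_f(\hat x)$. Consider the polynomial
\[
P(T_0,\ldots,T_{v-1},X_v)=X_v+\sum_{f=0}^{v-1}p^{\,p^{v-f}-(v-f)}\;T_f^{\,p^{v-f}}.
\]
If we put $X_f=pT_f$ for $f<v$ then
\begin{equation}\label{pv}
p^vP=\sum_{f=0}^vp^fX_f^{\,p^{v-f}}.
\end{equation}
Define
\[
u_p(\hat x)=P(t_0,\ldots,t_{v-1},\hat\tau_v(\hat x))\in\hH^{2n}(B).
\]
Another choice of $t_f$ differs by an element killed by $p$, so each power of $t_f$ changes by an element killed by $p$. Since $p^l-l\ge1$ for $l\ge1$, the coefficient of $T_f^{p^{v-f}}$ in $P$ is divisible by $p$. Thus $u_p(\hat x)$ is independent of the choices, and therefore natural. By (\ref{ghost}) and (\ref{pv}), $p^vu_p=\hat s_n$.

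To prove additivity, take a second set of variables $T'_f,X'_v$ and put $X'_f=pT'_f$ for $f<v$. As $\Phi_f$ has no constant term, for $f<v$ we have $\Phi_f(X,X')=pT''_f$, where $T''_f$ is an integral polynomial in $T$ and $T'$. Put $X''_v=\Phi_v(X,X')$. The right-hand side of (\ref{pv}) is additive for Witt addition, so
\[
P(T'',X_v'')=P(T,X_v)+P(T',X'_v)
\]
holds after multiplication by $p^v$. It then holds as it stands, because the polynomial ring is torsion-free. Now substitute the classes belonging to $\hat x$ and $\hat x'$. By (\ref{add}), the $T''_f$ become admissible choices of $t_f$ for $\hat x+\hat x'$. Hence $u_p$ is additive.

Finally, the integers $n_p=n/p^{v_p(n)}$, for $p\mid n$, have greatest common divisor one. Choose $b_p$ with $\sum_p b_pn_p=1$ and put $\hat z_n=\sum_pb_pu_p$. Then $n\hat z_n=\sum_pb_pn_p\hat s_n=\hat s_n$.
\end{proof}

The class $\hat z_n$ does not depend on the $b_p$, since $n_pu_{p'}=n_{p'}u_p$ implies that $n_p\hat z_n=u_p$ for all $p\mid n$.

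If $rG\subset\W_n$, put
\[
z(\E)=\hat z_n\big(r\,\hInd(\E)\big).
\]
By (A) this is an additive natural class of level $r(n-1)!$ on $G$. This proves Theorem \ref{T2}(1).

To compare with \cite{B1}, suppose that the index vanishes near a $(2n-1)$-cycle. There $\hInd(\E)=a(\eta)$, where $\eta$ can be taken to be the eta-form of an invertible perturbation. Applying (\ref{hom}) to $\hat z_n(a(t\eta))$ gives $\hat z_n(\hInd(\E))=a((n-1)!\,\eta^{(2n-1)})$. Up to sign, this is the holonomy formula by which Bunke defines his class on $\tK^0_{2n}$. So our class extends his.

\section{The Skeletal Filtration}

\subsection{Denominators}

We prove Theorem \ref{T1}(1). Put $\ell=\lfloor i/2\rfloor$ and $q=\lfloor j/2\rfloor$, so that $\delta(i,j)=\gcd(\ell!,\mu(\ell-q))$. By (\ref{real}) and the families index theorem, we must find the $N$ for which $N\ch(x)^{(i)}$ has integral periods for all $x\in\tK^d_j(B)$.

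The number $\ell!$ has this property. For $i$ even, use $s_\ell$. For $i$ odd, use (\ref{newton}) for $c_{\ell+1}$ on the suspension of $B$, where products vanish. Adams' theorem \cite{A} says that $\mu(s)\ch_{k+s}$ is integral on a $(2k-1)$-connected finite complex. We apply it to the quotient of $B$ by its $(j-1)$-skeleton, suspended once if $i$ is odd. It shows that $\mu(\ell-q)$ also has the property. Hence so does $\delta(i,j)$.

For the converse we may assume that $\ell\ge1$. Fix a prime $p$. Let $q'$ be the least integer with $q'\ge\max(q,\sigma_p(\ell))$ and $q'\equiv\ell\pmod{p-1}$. Then $q'\le\ell$. Start with the base-$p$ expansion of $\ell$, and repeatedly split a power of $p$ into $p$ equal parts. This gives $\ell=n_1+\dots+n_{q'}$, with each $n_t$ a power of $p$. Take
\[
x=([H]-1)\times\dots\times([H]-1)\quad\text{on}\quad\CP^{n_1}\times\dots\times\CP^{n_{q'}},
\]
and if $i$ is odd, take its product with $\epsilon$ on a further factor $S^1$. This class has filtration at least $j$, and its Chern character has integral $\pm1/\prod_t n_t!$. By Legendre's formula $v_p(k!)=(k-\sigma_p(k))/(p-1)$, we have
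\[
v_p\Big(\prod_tn_t!\Big)=\frac{\ell-q'}{p-1}=\min\Big(v_p(\ell!),\Big\lfloor\frac{\ell-q}{p-1}\Big\rfloor\Big)=v_p(\delta(i,j)).
\]
This proves Theorem \ref{T1}(1).

\subsection{The factorial obstruction}

We prove Theorem \ref{T1}(3). Put $n=\lceil i/2\rceil$. If $i$ is odd, let $X=\CP^{n-1}$ and $y=[H]$. If $i$ is even, let $X=S^1\times\CP^{n-1}$ and $y=\epsilon\times[H]$. Choose a family $\E$ over $S^1\times X$ with $\ind(\E)=\epsilon\times y$. Its pullback to $[0,1]\times X$ has vanishing reduced index, so any natural class $z$ is defined on it. The restrictions of the pullback to the two ends are isomorphic. By (\ref{hom}), the form $N\int_{[0,1]}\omega(\E)^{(i)}$ has integral periods on $X$. Its integral over $X$ is $\pm N/(n-1)!$. This proves Theorem \ref{T1}(3).

\subsection{Hopf ideals in the cohomology of $BU$}

Let $A=H^*(BU;\F_p)$, with the coproduct given by the Whitney sum. The \emph{weight} of an element is half of its degree. We write $Q$ for the space of indecomposables. In each positive weight $k$, the space $QA$ is spanned by $c_k$.

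\begin{lemma}\label{L1}
Let $p\nmid m$. Let $J\subset A$ be a Hopf ideal which contains an indecomposable element of weight $p^em$. Then $\tau_0,\ldots,\tau_e\in J$.
\end{lemma}

\begin{proof}
Put $\bar A=A/J$. Its dual is a Hopf subalgebra of the polynomial algebra $H_*(BU;\F_p)$, and by assumption has no nonzero primitive of weight $p^em$. The $p$-th power of a nonzero primitive there is again a nonzero primitive. It follows that $Q\bar A$ vanishes in all of the weights $m,pm,\ldots,p^em$.

We claim that if $C$ is a connected, commutative, evenly graded Hopf algebra over $\F_p$, and $QC$ vanishes in weights $m,\ldots,p^fm$, then $C$ has no nonzero primitive of weight $p^fm$. Such a primitive is decomposable. By \cite[Proposition 4.21]{MM}, it lies in the Hopf subalgebra $C'$ of $p$-th powers. If $f=0$ then it vanishes, as $p\nmid m$. If $f>0$, divide the weights in $C'$ by $p$. The Frobenius map then makes $C'$ a quotient of $C$, and the claim follows by induction on $f$.

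Now suppose that $f\le e$ and that $\tau_0,\ldots,\tau_{f-1}$ vanish in $\bar A$. By (\ref{add}), $\tau_f$ is primitive in $\bar A$. By the claim, it vanishes too.
\end{proof}

\subsection{Natural classes}

We prove Theorem \ref{T1}(2). The necessity of $\nu(i,j)\mid N$ follows from parts (1) and (3).

Suppose that $i=2n-1$. Then $\nu(i,j)=(n-1)!$. Let $\hat\epsilon\in\hK^1(S^1)$ lift $\epsilon$, with curvature $dt$. Following \cite{B2}, consider
\[
\int_{S^1}\hat c_n\big(\hat\epsilon\times\hInd(\E)\big)\in\hH^{2n-1}(B).
\]
Since $dt\wedge dt=0$, equation (\ref{newton}) shows that its curvature is $\pm(n-1)!\,\omega(\E)^{(i)}$. Its integer multiples are the required classes.

Now suppose that $i=2n$ and $j=2q$. Let $BU\langle2q\rangle$ be the $(2q-1)$-connected cover of $BU$, and let $J_q$ be the kernel of $A\to H^*(BU\langle2q\rangle;\F_p)$. It is a Hopf ideal. We use the following part of the theorem of Singer \cite{Si}, which for $p=2$ is due to Stong \cite{St}.

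\smallskip
\noindent(C) If $\sigma_p(k-1)<q-1$ then $J_q$ contains a class congruent to $c_k$ modulo decomposables.

\smallskip
Let $N=r(n-1)!$ be divisible by $\delta(i,j)$. By Theorem \ref{T2}(1), it suffices to show that $r\tK^0_{2q}\subset\W_{n,p}$ for each $p\mid n$. Write $n=p^vm$ and put
\[
k=v-v_p(r)=v_p(n!)-v_p(N).
\]
If $k\le0$ then $p^v\mid r$, and we are done by (\ref{timesp}). If $k\ge1$ then $v_p(N)<v_p(n!)$, so the divisibility of $N$ by $\delta(i,j)$ forces
\[
\Big\lfloor\frac{n-q}{p-1}\Big\rfloor\le v_p(N)=\frac{n-\sigma_p(m)}{p-1}-k.
\]
Equivalently,
\[
q>\sigma_p(m)+(k-1)(p-1)=\sigma_p(p^{k-1}m-1)+1.
\]
By (C) and Lemma \ref{L1}, we obtain $\tau_0,\ldots,\tau_{k-1}\in J_q$. Any $x\in\tK^0_{2q}(B)$ lifts to $BU\langle2q\rangle$, so its first $k$ Witt components vanish mod $p$. By (\ref{timesp}), $p^{v-k}x\in\W_{n,p}(B)$. As $p^{v-k}$ divides $r$, this proves Theorem \ref{T1}.

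\section{The Weakest Hypothesis}

\subsection{Sums of independent copies}

Let $Y$ be a connected finite complex and let $x\in\tK^0(Y)$. For $h\ge1$, let $\phi_h:Y^h\to BU$ classify the sum of the pullbacks of $x$ from the $h$ factors. Let $F_h$ be the homotopy fiber of $\phi_h$, so that there is a fibration $U\to F_h\to Y^h$. Put
\[
R_h=H^*(Y^h;\F_p),\qquad J=\bigcap_h\ker(\phi_h^*:A\to R_h),\qquad\bar A=A/J.
\]
The kernels decrease with $h$, so they stabilize in each degree. Since $\phi_{h+g}$ is the Whitney sum of $\phi_h$ and $\phi_g$, the ideal $J$ is a Hopf ideal, and $R_{h+g}=R_h\otimes R_g$ is an $\bar A$-module by the diagonal action.

The Milnor--Moore freeness theorem does not apply to $R_h$, which is not a Hopf algebra. However, its conclusion holds in a range of degrees that grows with $h$.

\begin{lemma}\label{L2}
Given $T$, there are an $h$ and homogeneous elements $\rho_\alpha\in R_h$ such that $\bigoplus_\alpha\bar A\rho_\alpha\to R_h$, from the free module on the $\rho_\alpha$, is an isomorphism in degrees at most $T$.
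\end{lemma}

\begin{proof}
Call a nonnegatively graded $\bar A$-module \emph{$t$-free} if its group $\Tor_1^{\bar A}(\,\cdot\,,\F_p)$ vanishes in internal degrees at most $t$. Every such module is $0$-free. The property depends only on the part of the module in degrees at most $t$, and it is preserved by extensions.

Choose $g$ so that $\bar A\to R_g$ is injective in degrees at most $T$. Let $I$ be the image and let $\Gamma$ be the cokernel. As $Y$ is connected, $\Gamma$ is concentrated in positive degrees. Suppose that $R_h$ is $t$-free, with $t<T$, and consider
\[
0\to R_h\otimes I\to R_{h+g}\to R_h\otimes\Gamma\to0.
\]
In degrees at most $T$ the first term agrees with $R_h\otimes\bar A$. This is a free module, because $\bar A$ is a Hopf algebra. Filtering $\Gamma$ by degree shows that the last term is a finite iterated extension of copies of $R_h$, each shifted up by at least one. So both outer terms are $(t+1)$-free, and hence so is $R_{h+g}$.

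By induction some $R_h$ is $T$-free. We take the $\rho_\alpha$ to be lifts of a basis of $R_h/\bar A_+R_h$.
\end{proof}

Let $\theta_n\in H^{2n-1}(U;\Z)$ be the suspension of $c_n$. The ring $H^*(U;\Z)$ is an exterior algebra on these classes.

\begin{proposition}\label{P2}
Suppose that for every $h$, the mod $p$ reduction of $\theta_n$ extends from $U$ to $F_h$. Then $J$ contains an indecomposable element of weight $n$.
\end{proposition}

\begin{proof}
Take $h$ as in Lemma \ref{L2}, with $T=4n$. We use the Eilenberg--Moore spectral sequence \cite{Sm},
\[
E_2^{-s,t}=\Tor^A_{s,t}(R_h,\F_p)\ \Longrightarrow\ H^{t-s}(F_h;\F_p).
\]
It is natural and multiplicative. The Koszul complex shows that $E_2^{-s,t}=0$ for $t<2s$. Hence the terms of total degree at most $2n-1$ have $t\le T$, and in this range
\begin{equation}\label{E2}
E_2=\bigoplus_\alpha\rho_\alpha\cdot\Tor^A(\bar A,\F_p).
\end{equation}

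As $A$ is commutative and cocommutative, $J=S_+A$ for a Hopf subalgebra $S\subset A$, and $A$ is free over $S$ \cite[\S4]{MM}. The algebra $S$ is a domain, so by Borel's structure theorem \cite[Theorem 7.11]{MM} it is polynomial. Thus
\[
\Tor^A(\bar A,\F_p)=\Tor^S(\F_p,\F_p)
\]
is an exterior algebra on $\Tor_1^A(\bar A,\F_p)=J/A_+J$.

Elements in columns $0$ and $-1$ are permanent cycles, since there is nothing in the columns of positive index. Let $\kappa_\beta\in H^*(F_h;\F_p)$ be classes of filtration $-1$ that represent a homogeneous basis of $J/A_+J$. By (\ref{E2}), the products $\rho_\alpha\kappa_{\beta_1}\cdots\kappa_{\beta_s}$ span $E_\infty$ in total degree $2n-1$. Therefore they span $H^{2n-1}(F_h;\F_p)$.

Restrict these products to the fiber $U$. Those with $\deg\rho_\alpha>0$ restrict to zero, and those with $s\ge2$ restrict to decomposables. Since $\theta_n$ is indecomposable and extends to $F_h$, some $\kappa_\beta$ of degree $2n-1$ has a nonzero restriction.

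Now compare with the spectral sequence for $U$, which is obtained by replacing $Y^h$ with a point. Its column $0$ vanishes in positive degrees, and its column $-1$ is $QA$. So the restriction of $\kappa_\beta$ is detected by the image of the corresponding basis element under $J/A_+J\to QA$. This image is therefore nonzero, and it has weight $n$.
\end{proof}

\subsection{Necessity of the Witt condition}

We prove Theorem \ref{T2}(2). Let $z$ be an additive natural class of level $N=r(n-1)!$ on $G$. Let $p\mid n$ and $p\nmid r$, and let $x\in G(B)$. We may assume that $B$ is connected.

The classes $\tau_0,\ldots,\tau_{v-1}$ have degree at most $2n/p\le n$, so they are detected on the $n$-skeleton of $B$. Pulling back, we may replace $B$ by a compact connected manifold $Y$ with the homotopy type of this skeleton. Let $W$ be a Hermitian bundle with connection on $Y$, of rank at least $n$, whose reduced class is $x$. As $H^{2n}(Y;\Z)=0$, we have $z(W)=a(\xi)$ for some $\xi\in\Omega^{2n-1}(Y)$.

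Let $W_h$ and $\xi_h$ be the sums of the pullbacks of $W$ and $\xi$ to $Y^h$. By naturality and additivity,
\[
z(W_h)=a(\xi_h).
\]
Let $\pi:P_h\to Y^h$ be the unitary frame bundle of $W_h$, with group $U(L)$, $L\ge n$. The bundle $\pi^*W_h$ is canonically trivialized. Join the trivial connection to its given connection by a linear path, and let $\mathrm{cs}\in\Omega^{2n-1}(P_h)$ be the resulting Chern--Simons form for $\ch_n$. The class $z$ vanishes on a trivial bundle with trivial connection, since this is pulled back from a point. So (\ref{hom}) gives
\[
z(\pi^*W_h)=a(N\,\mathrm{cs}).
\]
Comparing the two equations, we see that $N\,\mathrm{cs}-\pi^*\xi_h$ is closed and has integral periods.

On a fiber $U(L)$, the form $\pi^*\xi_h$ vanishes and $\mathrm{cs}$ represents the suspension of $\ch_n$, up to sign. By (\ref{newton}) this is $\pm\theta_n/(n-1)!$. As $H^*(U(L);\Z)$ is torsion-free, it follows that $r\theta_n$ extends to an integral class on $P_h$. As $p\nmid r$, the mod $p$ reduction of $\theta_n$ extends to $P_h$. The inclusion $P_h\to P_h\times_{U(L)}U\simeq F_h$ is $2L$-connected, so this reduction also extends to $F_h$.

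This holds for all $h$. By Proposition \ref{P2} and Lemma \ref{L1}, the classes $\tau_0,\ldots,\tau_v$ lie in $J$. In particular $x\in\W_{n,p}$. This proves Theorem \ref{T2}(2).

\subsection{Intermediate levels}

We prove Theorem \ref{T2}(3). Suppose first that for each $p\mid n$, either $p\nmid r$ or $v_p(r)\ge v_p(n)$. Put $G=\bigcap_{p\mid n,\ p\nmid r}\W_{n,p}$. By (\ref{timesp}), $rG\subset\W_n$. Parts (1) and (2) now show that $G$ is the largest condition with an additive natural class of level $N$.

Suppose instead that $0<v_p(r)<v_p(n)$ for some $p$. We give two conditions that carry additive natural classes of level $N$, but which are not contained in a common such condition.

Put $k=n/\gcd(n,r)$ and $G_1=k\tK^0$. Then $rG_1\subset n\tK^0\subset\W_n$, so $G_1$ carries such a class.

Let $\mathcal F(B)\subset\hK^0(B)$ be generated by the bundles which, on each component of $B$, are sums of flat Hermitian line bundles with holonomy in the $p$-th roots of unity. Let $G_2(B)$ consist of the underlying reduced classes. If $\ind(\E)\in G_2(B)$ then $\hInd(\E)=\hat f+a(\eta)$ with $\hat f\in\mathcal F(B)$. Put
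\[
z(\E)=a\big(N\eta^{(2n-1)}\big).
\]
If this is well-defined then it is natural, additive and of level $N$. So suppose that $a(\eta)\in\mathcal F(B)$; we must show that $a(N\eta^{(2n-1)})=0$. Taking curvatures gives $d\eta=0$. The class $a(t\eta)$ on $[0,1]\times B$ then has curvature $dt\wedge\eta$, and (\ref{hom}) and (\ref{newton}) give
\[
\hat c_n(a(\eta))=(-1)^{n-1}a\big((n-1)!\,\eta^{(2n-1)}\big).
\]
By (B), the left-hand side is an integral polynomial without constant term in classes $\hat c_1(\Lambda)$, where each $\Lambda$ is a line bundle with $p\,\hat c_1(\Lambda)=0$. So it is killed by $p$, and hence by $r$, as required.

Finally, suppose that $z$ is an additive natural class of level $N$ on a condition containing $G_1$ and $G_2$. On $\CP^n$ the cohomology is torsion-free, so the curvature determines
\[
\cl z(H^{\oplus k})=\frac{kr}{n}\,c_1(H)^n.
\]
The integer $kr/n=r/\gcd(n,r)$ is prime to $p$. Let $\Lambda$ be the pullback of $H$ to the lens space $S^{2n+1}/(\Z/p)$. There the group $H^{2n}(\,\cdot\,;\Z)$ is cyclic of order $p$, with generator $c_1(\Lambda)^n$. By naturality, $\cl z(\Lambda^{\oplus k})\ne0$. On the other hand $[\Lambda]-1\in G_2$, so $z(\Lambda)$ is defined. Since $p\mid k$, additivity gives $\cl z(\Lambda^{\oplus k})=k\,\cl z(\Lambda)=0$. This contradiction proves Theorem \ref{T2}.

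\subsection{The role of additivity}

Additivity cannot be omitted from Theorem \ref{T2}(2). Let $G$ be the torsion subgroup of $\tK^0$. For $p\mid n$ it is not contained in $\W_{n,p}$, as the class $[\Lambda]-1$ above has $\tau_0=c_1(\Lambda)^m\ne0$ mod $p$.

If $\ind(\E)\in G$ then each $\omega(\E)^{(2k)}$ with $k\ge1$ is exact. The curvature of $(-1)^{n-1}\hat c_n(\hInd(\E))$ is $(n-1)!\,\omega(\E)^{(2n)}$ plus a universal linear combination of products of two or more of these exact forms. In each product, replace the first factor by a primitive. The resulting form $\zeta$ is independent of the primitives modulo exact forms, because the product of a closed form and an exact form is exact. Hence
\[
(-1)^{n-1}\hat c_n(\hInd(\E))-a(\zeta)
\]
is a natural class of level $(n-1)!$ on $G$. By Theorem \ref{T2}, for $n\ge2$ no such class is additive.

\end{document}
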